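\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathbb D}

\title{On the topology of 3-manifolds admitting Morse--Smale diffeomorphisms with given numbers of periodic points and heteroclinic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a Morse--Smale diffeomorphism of a closed connected 3-manifold $M^3$ with $r$ saddle and $l$ nodal periodic points, and let $g_f=(r-l+2)/2$. V.~Grines, E.~Zhuzhoma and V.~Medvedev proved that $M^3$ has a Heegaard splitting of genus $g_f$ if $f$ is gradient-like and the frames of its one-dimensional separatrices are tame. O.~Pochinka and E.~Talanova removed the tameness assumption for four fixed points of distinct Morse indices and left the general question open. We answer it for all Morse--Smale diffeomorphisms: the separatrices may be wild, heteroclinic points may be present, and $M^3$ may be non-orientable. Moreover, $M^3$ has a Heegaard diagram of genus $g_f$ whose number of crossings does not exceed the number of non-compact heteroclinic curves of $f$. Both bounds are sharp on every manifold. We also realize the genus and the number of crossings of every Heegaard diagram of positive genus by a diffeomorphism with wild separatrices.
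\end{abstract}

\section{Formulation of results}

A Morse--Smale system has finitely many non-wandering orbits, and it is an old problem to find what they tell about the ambient manifold. In every dimension they bound the Betti numbers, by S.~Smale's version of the Morse inequalities \cite{Sm60}. For a gradient-like flow on a closed 3-manifold much more is true. Its equilibria are the critical points of a Morse function \cite{Sm61}, so the flow determines a Heegaard splitting, and the trajectories joining its saddles are the crossings of a Heegaard diagram.

This argument breaks down for diffeomorphisms. D.~Pixton \cite{Pi} found a Morse--Smale diffeomorphism of $\Sph^3$ that has a wildly embedded separatrix and no energy function. In the presence of such separatrices, trapping neighborhoods of the one-dimensional attractor and repeller need not give a Heegaard splitting of the expected genus.

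Throughout the paper $M^3$ is a closed connected 3-manifold, orientable or not. For a Morse--Smale diffeomorphism $f:M^3\to M^3$, let $c_i$ be the number of its periodic points of Morse index $i$, and put
$$g_f=\frac{(c_1+c_2)-(c_0+c_3)+2}{2}.$$
Let $n_f\in\{0,1,2,\dots,\infty\}$ be the number of non-compact heteroclinic curves of $f$.

For orientable $M^3$, V.~Grines, E.~Zhuzhoma and V.~Medvedev \cite{GZM} obtained a Heegaard splitting of genus $g_f$ when $f$ is gradient-like and all frames of its one-dimensional separatrices are tame. Under the same tameness assumption they showed that a diffeomorphism of the lens space $L_{p,q}$ with four non-wandering points has $n_f\geqslant p$. Several special cases are known without tameness. C.~Bonatti, V.~Grines, V.~Medvedev and E.~P\'ecou \cite{BGMP} proved that an orientable $M^3$ is a connected sum of $g_f$ copies of $\Sph^2\times\Sph^1$ if $f$ has no heteroclinic curves at all. E.~Osenkov and O.~Pochinka \cite{OP} proved that $M^3\cong\Sph^3$ if all saddles have the same index. By \cite{GMPZ}, $n_f\geqslant1$ if $f$ has one sink, one source and at least one saddle, and $M^3$ is orientable and irreducible.

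The closest result to ours is due to O.~Pochinka and E.~Talanova \cite{PT,PT24}. They studied orientation-preserving diffeomorphisms with $c_0=c_1=c_2=c_3=1$. They proved that $M^3$ is then a lens space $L_{p,q}$ with $p=I_f$, where the \emph{heteroclinic index} $I_f$ is the absolute value of the number of non-compact heteroclinic curves counted with signs. They also built wild examples on all lens spaces. The relation between the periodic points of an arbitrary diffeomorphism and the Heegaard genus is stated as an open question in \cite[Section 1]{PT}.

By a \emph{Heegaard diagram of genus $g$} we mean a splitting of $M^3$ into two handlebodies of genus $g$, together with $g$ disjoint discs in each handlebody that cut it into a ball. The boundaries of the two families of discs are assumed to be transversal, and their common points are called \emph{crossings}. Our first result shows that wild separatrices occur on every manifold, and for every diagram of positive genus.

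\begin{theorem}\label{wild}
Suppose that $M^3$ has a Heegaard diagram of genus $g\geqslant1$ with $n$ crossings. Then $M^3$ admits a gradient-like diffeomorphism $f$ with exactly $2g+2$ non-wandering points and with $n_f=n$, such that the closure of every one-dimensional unstable separatrix of $f$ is a wild arc.
\end{theorem}

The main result is the converse, which holds with no assumption on $f$.

\begin{theorem}\label{main}
If $M^3$ admits a Morse--Smale diffeomorphism $f$, then $M^3$ has a Heegaard splitting of genus $g_f$. Moreover, it has a Heegaard diagram of genus $g_f$ with at most $n_f$ crossings.
\end{theorem}

Both bounds are optimal, because they are attained by gradient flows.

\begin{corollary}\label{equiv}
For non-negative integers $c_0,c_1,c_2,c_3$ and $0\leqslant n\leqslant\infty$ the following conditions are equivalent:
\begin{enumerate}
\item $M^3$ admits a Morse--Smale diffeomorphism with $c_i$ periodic points of index $i$ for each $i$ and with at most $n$ non-compact heteroclinic curves;
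\item $M^3$ admits a Morse--Smale gradient flow with $c_i$ equilibria of index $i$ for each $i$ and with at most $n$ trajectories joining saddles;
\item $c_0,c_3\geqslant1$, $c_1-c_0=c_2-c_3$, and $M^3$ has a Heegaard diagram of genus $c_1-c_0+1$ with at most $n$ crossings.
\end{enumerate}
In particular, the least number of periodic points of a Morse--Smale diffeomorphism of $M^3$ is $2g+2$, where $g$ is the Heegaard genus of $M^3$. The least value of $n_f$ is the least number of crossings of a Heegaard diagram of $M^3$.
\end{corollary}

The descriptions of $M^3$ in \cite{OP}, \cite{BGMP} and \cite{PT} are contained in the three items of the next statement, respectively.

\begin{corollary}\label{special}
Let $f$ be a Morse--Smale diffeomorphism of $M^3$.
\begin{enumerate}
\item If $g_f=0$, in particular if $c_1=0$ or $c_2=0$, then $M^3\cong\Sph^3$.
\item If $n_f=0$, then $M^3$ is a connected sum of $g_f$ bundles over $\Sph^1$ with fiber $\Sph^2$.
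\item If $g_f=1$ and $M^3$ is orientable, then $M^3$ is a lens space $L_{p,q}$ with $0\leqslant p\leqslant n_f$. If $c_0=c_1=c_2=c_3=1$, then $p=I_f$.
\end{enumerate}
\end{corollary}

Our method differs from that of the papers above, and it relies on the Poincar\'e conjecture. We build $M^3$ from the stable manifolds of $f$, one at a time, and replace each of the resulting open sets by a compact core in the sense of P.~Scott \cite{Sc}. The cores at consecutive steps need not fit together. This does no harm, because all cores of a given manifold turn out to have the same genus (Theorem~\ref{genus}).

\section{Necessary definitions and facts}

\subsection{Topology}

Manifolds are smooth, and corners are rounded without mention. A \emph{handlebody} is a 3-ball with 1-handles attached; it need not be orientable. Homology and cohomology have coefficients in $\Z_2$. We use freely the loop theorem, Dehn's lemma, and the theorems of van Kampen, Grushko and Kurosh (see \cite{He,SW}).

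For a compact 3-manifold $C$, let $\widehat C$ be obtained by filling all boundary spheres with balls. A sphere in $C$ is \emph{essential} if it does not bound a ball. A properly embedded disc is \emph{essential} if its boundary does not bound a disc in $\partial C$. We call a group \emph{indecomposable} if it is neither trivial, nor infinite cyclic, nor a non-trivial free product.

A \emph{core} of a connected 3-manifold $Y$ is a compact connected three-dimensional submanifold $C\subset Y$ such that $\pi_1(C)\to\pi_1(Y)$ is an isomorphism.

\begin{proposition}[\cite{Sc}, \cite{Mc}]\label{core}
Let $Y$ be a connected 3-manifold with finitely generated fundamental group, and let $F\subset\partial Y$ be a compact surface, possibly empty or disconnected. Then $Y$ has a core $C$ with $C\cap\partial Y=F$.
\end{proposition}

The first item below is the Poincar\'e conjecture, proved by G.~Perelman (see \cite{MT}). The others are classical theorems, with homotopy spheres excluded by the first item. For the case $S=\R P^2$ of the last item see also \cite{Li}.

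\begin{proposition}[\cite{He}, Chapters 5, 7, 9, 10]\label{classic}
Let $C$ be a compact connected 3-manifold.
\begin{enumerate}
\item If $C$ is simply connected, then $\widehat C\cong\Sph^3$.
\item If $C$ has no essential spheres or discs, then $\pi_1(C)$ is trivial or indecomposable.
\item If $\pi_1(C)$ is free, then $C$ is a connected sum of handlebodies, one for each component of $\partial C$, and of $\Sph^2$-bundles over $\Sph^1$. The empty sum is $\Sph^3$.
\item If $S\not\cong\Sph^2$ is a component of $\partial C$ and $\pi_1(S)\to\pi_1(C)$ is an isomorphism, then $(\widehat C,S)\cong(S\times[0,1],S\times\{0\})$.
\end{enumerate}
\end{proposition}

If the fundamental group and the edge groups of a finite graph of groups are finitely generated, then so are the vertex groups. This standard consequence of the normal form theorem (see \cite{SW}) gives the next fact.

\begin{proposition}\label{fg}
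Let a connected 3-manifold with finitely generated fundamental group be cut along a compact two-sided properly embedded surface whose components are $\pi_1$-injective. Then every piece has finitely generated fundamental group.
\end{proposition}

Let $h(x)=x/2$ on $\Sph^3=\R^3\cup\{\infty\}$. The orbit space $(\R^3\setminus\{0\})/h$ is $\Sph^2\times\Sph^1$.

\begin{proposition}[\cite{FA}, \cite{Pi}, \cite{BG}]\label{knot}
There is a smooth knot $L\subset\Sph^2\times\Sph^1$ that generates the fundamental group and whose preimage in $\R^3$, together with the origin, is an arc that is wild at the origin.
\end{proposition}

\subsection{Morse--Smale diffeomorphisms}

A diffeomorphism $f$ is \emph{Morse--Smale} if its non-wandering set $\Omega_f$ is finite and hyperbolic and the invariant manifolds $W^s_p$, $W^u_q$ are transversal for all $p,q\in\Omega_f$. By structural stability we may take $f$ to be of class $C^\infty$. The \emph{Morse index} of $p$ is $\dim W^u_p$. For distinct saddles $p,q$, the components of $W^s_p\cap W^u_q$ are \emph{heteroclinic points} if the indices are equal, and \emph{heteroclinic curves} if $p$ has index 1 and $q$ has index 2. A diffeomorphism without heteroclinic points is \emph{gradient-like}.

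Passing to a power of $f$ changes neither the invariant manifolds nor the numbers $c_i$ and $n_f$. We therefore assume that all points of $\Omega_f$ are fixed and that $f$ preserves the orientation of each $W^u_p$. Write $p\prec q$ if $W^s_p\cap W^u_q\neq\emptyset$.

\begin{proposition}[\cite{Sm60}, \cite{Pa}; see also \cite{GMP}, Section 2.1]\label{order}
The stable manifolds of the points of $\Omega_f$ partition $M^3$, and so do the unstable ones. Each of them is an embedded submanifold diffeomorphic to a Euclidean space. The relation $\prec$ is a partial order along which the index does not decrease, and $\cl(W^s_p)=\bigcup_{p\prec q}W^s_q$.
\end{proposition}

Number the fixed points $p_1,\dots,p_m$ so that $p_i\prec p_j$ implies $i\leqslant j$, and put
\begin{equation}\label{filt}
Y_0=\emptyset,\qquad Y_k=W^s_{p_1}\cup\dots\cup W^s_{p_k}.
\end{equation}
Then $Y_k$ is open, $Y_m=M^3$, and $W^s_{p_k}$ is a contractible submanifold closed in $Y_k$. It has a closed product tubular neighborhood in $Y_k$. Hence, up to homotopy, $Y_k$ is obtained from $Y_{k-1}$ by attaching one cell, a fiber of this neighborhood, whose dimension is the index of $p_k$. Since $\chi(M^3)=0$, we get
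\begin{equation}\label{euler}
g_f=c_1-c_0+1=c_2-c_3+1.
\end{equation}
The point $p_1$ is a sink, so $c_0\geqslant1$; likewise $c_3\geqslant1$.

The next fact is the usual passage from a handle decomposition to a flow. To obtain $c_0,c_3>1$, one adds to the diagram small trivial circles disjoint from all other curves.

\begin{proposition}[see \cite{Mi}]\label{flow}
Let $M^3$ have a Heegaard diagram of genus $g$ with $n$ crossings, and let $c_0,c_3\geqslant1$. Then $M^3$ admits a Morse--Smale gradient flow with $c_0$, $g+c_0-1$, $g+c_3-1$, $c_3$ equilibria of indices $0,1,2,3$, and with exactly $n$ trajectories joining saddles. In local coordinates near the sinks and sources the flow can be taken to be $x\mapsto2^{\mp t}x$.
\end{proposition}

\section{Dynamics of diffeomorphisms with finitely many non-compact heteroclinic curves}\label{dyn}

In this section $n_f<\infty$. After passing to a further power, every non-compact heteroclinic curve $\gamma\subset W^s_p\cap W^u_q$ is invariant. Since $f$ has no fixed points on $\gamma$, this curve is the union of the iterates of a compact arc, and $\cl(\gamma)=\gamma\cup\{p,q\}$. Thus the closure of any heteroclinic curve, compact or not, differs from the curve only by fixed points.

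Call a saddle \emph{active} if its two-dimensional invariant manifold contains a non-compact heteroclinic curve.

\begin{lemma}\label{active}
The one-dimensional invariant manifold of an active saddle contains no heteroclinic points. Hence only sinks strictly precede an active saddle of index 1, and only sources strictly follow an active saddle of index 2.
\end{lemma}

\begin{proof}
Replacing $f$ by $f^{-1}$ if necessary, consider an active saddle $q$ of index 2 and a non-compact curve $\gamma\subset W^s_p\cap W^u_q$. Suppose that $x\in W^s_q\cap W^u_{q'}$ is a heteroclinic point, and let $d\subset W^u_{q'}$ be a small disc around $x$.

Take a small box $B=\D^2\times\D^1$ around $q$ in which the local unstable and stable manifolds are $\D^2\times\{0\}$ and $\{0\}\times\D^1$. Let $d_k$ be the component of $f^k(d)\cap B$ containing $f^k(x)$. By the $\lambda$-lemma \cite{Pa}, for large $k$ the disc $d_k$ is a graph over $\D^2$, and these graphs converge to $\D^2\times\{0\}$ in the $C^1$ topology. Moreover, $d_{k+1}=f(d_k)\cap B$, and the discs $f^{-k}(d_k)$ shrink to $x$.

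Choose $y\in\gamma$ so that the arc of $\gamma$ from $y$ to $f(y)$ lies in $\Int\D^2\times\{0\}$. Enclose this arc in the interior of a thin compact rectangle $R\subset W^s_p\cap\Int B$ that meets $\D^2\times\{0\}$ in a single arc, transversal to $\partial R$. By transversality, for large $k$ the set $a_k=R\cap d_k$ is an arc and contains a point $y_k$ with $y_k\to y$. Then $f(y_k)\to f(y)\in\Int R$ in $W^s_p$, so $f(y_k)\in a_{k+1}$ for large $k$.

Consequently the arcs $f^{-k}(a_k)$ and $f^{-k-1}(a_{k+1})$ intersect for all large $k$. They therefore all lie on one heteroclinic curve in $W^s_p\cap W^u_{q'}$, and the closure of this curve contains $x$. This is impossible, since $x$ is not fixed and $x\notin W^s_p$.
\end{proof}

\begin{lemma}\label{loop}
For every saddle $q$ of index 2 there is a smooth simple closed curve $\gamma_q\subset W^u_q$ surrounding $q$ with the following property. It meets each non-compact heteroclinic curve in $W^u_q$ once, transversally, and all its other points lie in basins of sinks.
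\end{lemma}

\begin{proof}
The orbit space $T_q=(W^u_q\setminus\{q\})/f$ is a torus. Let $\mu$ be the isotopy class of simple closed curves in $T_q$ that lift to closed curves surrounding $q$. Let $K\subset T_q$ be the image of the set of points that lie in no basin of a sink. This set is compact. It is a countable disjoint union of points and smooth circles, the images of the heteroclinic points and curves. By Sierpi\'nski's theorem, a continuum is not the union of a countable family of two or more disjoint non-empty closed sets. So these points and circles are exactly the components of $K$.

Let $K_1$ be the union of the images of the non-compact curves. It consists of finitely many parallel circles, and some curve of class $\mu$ meets each of them once. If $p$ is an active saddle of index 1, then by Lemma~\ref{active} the union of $W^s_p$ and the basins of sinks is open. Hence $K_1$ is open in $K$, and $K_0=K\setminus K_1$ is compact. A circle in $K_0$ lifts to a closed curve, so it is null-homotopic or of class $\mu$. Recall also that a component of a compact set has arbitrarily small neighborhoods in that set which are both open and closed.

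Suppose first that $K_0$ contains a circle $c$ of class $\mu$. Then $K_1=\emptyset$, since $c$ would meet every circle of $K_1$. In an annular neighborhood of $c$ choose a compact connected subsurface that contains $c$ and whose boundary misses $K$. One of its boundary circles is isotopic to $c$, and a lift of this circle is the required curve.

Otherwise every component of $K_0$ lies in an open disc in $T_q\setminus K_1$. Partition $K_0$ into finitely many compact sets, each lying in such a disc. Surround them by disjoint compact subsurfaces lying in the same discs, fill in the holes of these subsurfaces, and keep the maximal discs obtained. In this way $K_0$ is covered by finitely many disjoint closed discs in $T_q\setminus K_1$. Take a curve of class $\mu$ meeting each circle of $K_1$ once, transversally. Push it off these discs and lift it to $W^u_q$.
\end{proof}

\section{The genus of a compact core}

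For a compact connected 3-manifold $C$, let $t(C)$ be the least $g$ such that $C$ is obtained from a handlebody of genus $g$ by attaching 2-handles and 3-handles. For closed $C$ this is the Heegaard genus. Reordering handles gives the following properties.
\begin{itemize}
\item[(a)] Attaching a 2-handle or a 3-handle does not increase $t$.
\item[(b)] Attaching a 1-handle to $C$ increases $t$ by at most one. Joining $C_1$ and $C_2$ by a 1-handle gives a manifold with $t\leqslant t(C_1)+t(C_2)$.
\item[(c)] $t(\widehat C)=t(C)$. Indeed, removing a ball amounts to deleting a 3-handle or to attaching a 2-handle along a trivial curve.
\end{itemize}
The aim of this section is the following theorem.

\begin{theorem}\label{genus}
One can assign an integer $\tau(Y)$ to every connected 3-manifold $Y$ with finitely generated fundamental group so that the following holds.
\begin{enumerate}
\item If $Y'\subset Y$ is a connected three-dimensional submanifold and $\pi_1(Y')\to\pi_1(Y)$ is an isomorphism, then $\tau(Y')=\tau(Y)$.
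\item Let $Y$ be cut along a properly embedded sphere, disc or plane. If there are two pieces $Y',Y''$, then $\tau(Y)=\tau(Y')+\tau(Y'')$. If there is one piece $Y'$, then $\tau(Y)=\tau(Y')+1$.
\item $\tau(Y)=t(C)$ for every core $C$ of $Y$.
\end{enumerate}
\end{theorem}

We need two lemmas. Both are variants of known results, and we prove them because we must allow reducible and non-orientable manifolds.

\subsection{Cores with indecomposable fundamental group}

D.~McCullough, A.~Miller and G.~Swarup \cite{MMS} proved that irreducible cores of a $P^2$-irreducible manifold are homeomorphic. L.~Harris and P.~Scott \cite{HS} studied arbitrary manifolds and showed that uniqueness of cores can fail in the non-orientable case. The following special case of the uniqueness problem is enough for us.

\begin{lemma}\label{unique}
If $X,X'$ are cores of a 3-manifold $Z$ with indecomposable fundamental group, then $\widehat X\cong\widehat{X'}$.
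\end{lemma}

\begin{proof}
We may assume that $Z$ has no boundary. Since $\pi_1(Z)$ is indecomposable, a properly embedded disc in a core separates it, and one of the two sides is simply connected. By Proposition~\ref{classic}(1) this side is a punctured ball. So a core has no essential discs, and by the loop theorem its boundary components are $\pi_1$-injective in $Z$.

\emph{Step 1: nested cores.} Suppose that $X\subset\Int X'$. Let $P$ be a component of $\cl(X'\setminus X)$. It meets $X$ in a single component $S$ of $\partial X$. Otherwise some loop in $X'$ would cross a component of $\partial X$ exactly once and could not be homotoped into $\Int X$. Thus
$$\pi_1(X')=\pi_1(\cl(X'\setminus P))*_{\pi_1(S)}\pi_1(P).$$
The first factor contains $\pi_1(X)$, so it is the whole group, and hence $\pi_1(S)=\pi_1(P)$. By Proposition~\ref{classic}(1),(4), $P$ is a punctured ball or a punctured $S\times[0,1]$. Therefore $\widehat X\cong\widehat{X'}$.

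\emph{Step 2: removal of trivial curves.} In general, make $\partial X$ and $\partial X'$ transversal. If some curve of $\partial X\cap\partial X'$ is null-homotopic in $Z$, there is a disc $d\subset\partial X$ with $d\cap\partial X'=\partial d$. If $d\subset X'$, cut $X'$ along $d$ and discard the punctured ball. Otherwise add to $X'$ a 2-handle with core $d$. As $\partial d$ bounds a disc in $\partial X'$, this has the effect of puncturing $X'$. In both cases we get a core with the same capped manifold and with fewer intersection curves. So we may assume that no curve of $\partial X\cap\partial X'$ is null-homotopic.

\emph{Step 3: a common larger core.} Now the components of $\partial X'\setminus\Int X$ are $\pi_1$-injective in $Z$. Apply Proposition~\ref{fg} first to $\partial X$ and then to these surfaces. It shows that each of the finitely many components $Q$ of $\cl(Z\setminus(X\cup X'))$ has finitely generated fundamental group. The boundary of $Q$ is compact, so by Proposition~\ref{core} $Q$ has a core containing $\partial Q$. By van Kampen's theorem, the union $X''$ of $X\cup X'$ and all these cores is a core of $Z$. It contains $X$ and $X'$ in its interior, and Step 1 gives $\widehat X\cong\widehat{X''}\cong\widehat{X'}$.
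\end{proof}

\subsection{Reduction of a handle decomposition}

The next lemma is a form of the theorem of W.~Haken \cite{Ha} and of its extension to discs by A.~Casson and C.~Gordon \cite{CG}. The proof is the edge-sliding argument of J.-P.~Otal and of M.~Scharlemann and A.~Thompson (see \cite{ST}), which makes no use of orientations.

\begin{lemma}\label{haken}
Let $C=\widehat C$ contain an essential sphere or disc, and let $C$ be obtained from a handlebody of genus $g$ by attaching 2-handles and 3-handles. Then $C$ has such a decomposition, with the same $g$, in which the 2-handles miss an essential disc of the handlebody.
\end{lemma}

\begin{proof}
Push the handlebody $H$ into $\Int C$ and put $V=\cl(C\setminus H)$. A \emph{complete system} is a finite union $\Delta$ of disjoint properly embedded discs in $V$, with $\partial\Delta\subset\partial H$, that cuts $V$ into balls and a collar of $\partial C$. Complete systems correspond to choices of the 2-handles. As $\partial C$ contains no spheres, every sphere in $V$ bounds a ball, and $\partial C$ is $\pi_1$-injective in $V$.

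Consider triples $(H,S,\Delta)$ of the following kind: $H$ is isotopic to the given handlebody, $S$ is an essential sphere or disc of $C$ meeting $H$ in disjoint properly embedded discs, and $\Delta$ is a complete system transversal to $S$. Such triples exist, since $H$ can be shrunk to a thin neighborhood of a graph. Minimize first the number of discs in $S\cap H$, and then the number of components of $S\cap\Delta$.

We have $S\cap H\neq\emptyset$, because $S$ cannot lie in $V$. Every disc of $S\cap H$ is essential in $H$. Otherwise one of them cuts off from $H$ a ball containing no other such disc, and an isotopy of $H$ removes it. The set $S\cap\Delta$ contains no circles. Otherwise we compress $S$ along an innermost disc of $\Delta$ and keep an essential component. So we obtain a graph in $S$ whose vertices are the discs of $S\cap H$ and whose edges are the arcs of $S\cap\Delta$.

\emph{Some vertex carries no loop.} If there are loops, take a disc $E\subset S\cap V$, or more generally a disc $E\subset S$, cut off by a loop together with an arc on the boundary of its vertex, and innermost among all such discs. Any vertex inside $E$ carries no loop. Suppose that there is no vertex inside $E$. Then there are no edges inside $E$ either. Surgery along $E$ of the disc $\delta\subset\Delta$ containing the loop gives two discs $\delta_1,\delta_2$. Adding them to $\Delta$ only cuts off further balls. One of the resulting balls lies between $\delta$ and $\delta_1\cup\delta_2$, so the system stays complete when $\delta$ is deleted. The new system has fewer arcs on $S$, a contradiction.

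\emph{A vertex $w$ without loops has no edges.} Otherwise, among the arcs with an end on $w$, choose an arc $a$ that is outermost in $\Delta$. It cuts off a disc $\delta_0\subset\Delta$ with $\partial\delta_0=a\cup b$, where the arc $b\subset\partial H$ meets $\partial w$ only at its initial point. Let $\eta\subset H$ be a thin 1-handle whose cocore is parallel to $w$, lying next to $w$ on the side to which $b$ departs. Then $b$ runs over $\eta$ exactly once. Attach to $H$ a thin 1-handle $N(a)$ with core $a$. A 2-handle along $\delta_0$ cancels either of the handles $N(a)$ and $\eta$. Hence $H$ is isotopic to $H_1=\cl(H\setminus\eta)\cup N(a)$. In $S\cap H_1$ the two vertices at the ends of $a$ have merged into one disc, which contradicts minimality.

Thus $w$ is an essential disc of $H$ disjoint from $\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{genus}}

Write $\pi_1(Y)=G_1*\dots*G_k*F_r$, where the groups $G_i$ are indecomposable and $F_r$ is free of rank $r$. The number $r$ and the conjugacy classes of the $G_i$ are uniquely determined. Let $X_i$ be a core of the covering of $Y$ corresponding to $G_i$, and put
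$$\tau(Y)=r+t(X_1)+\dots+t(X_k).$$
This is well defined by Lemma~\ref{unique} and property (c).

Let $Y'\subset Y$ be a connected $\pi_1$-injective three-dimensional submanifold, and let $G\subset\pi_1(Y')$ be a subgroup. The covering of $Y'$ corresponding to $G$ embeds in the covering of $Y$ corresponding to $G$, and a core of the first is a core of the second. This proves item 1. It also proves item 2, since there $\pi_1(Y)$ is $\pi_1(Y')*\pi_1(Y'')$ or $\pi_1(Y')*\Z$.

For item 3 it remains to show that $\tau(C)=t(C)$ for compact connected $C$. Neither side changes under capping, so at each stage we may assume that $C=\widehat C$. If $C$ has no essential spheres or discs, the equality follows from Proposition~\ref{classic}(1),(2) and the definition of $\tau$. This case is the base of both inductions below.

We prove $t(C)\leqslant\tau(C)$ by induction on the rank of $\pi_1(C)$. Cut $C$ along an essential sphere or disc. By Proposition~\ref{classic}(1), if this surface separates then neither side is simply connected. So in every case the pieces have smaller rank. The manifold $C$ is recovered from them by attaching a 1-handle, followed by a 3-handle in the case of a sphere. Now apply (a), (b) and item 2.

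Conversely, let $C$ be obtained from a handlebody $H$ of genus $g$ by attaching 2-handles and 3-handles. We prove $\tau(C)\leqslant g$ by induction on $g$. By Lemma~\ref{haken} we may assume that the 2-handles miss an essential disc $w$ of $H$. The union $C^-$ of $H$ and the 2-handles is a core of $C$, and $w$ is properly embedded in $C^-$. Cutting along $w$ gives either one manifold built on a handlebody of genus $g-1$, or two manifolds built on handlebodies of positive genera with sum $g$. By items 1 and 2 and the induction hypothesis, $\tau(C)=\tau(C^-)\leqslant g$. \qed

\section{Topology of a 3-manifold admitting a Morse--Smale diffeomorphism}

We prove Theorem~\ref{main} in the first two subsections, and then the corollaries and Theorem~\ref{wild}.

\subsection{A Heegaard splitting of genus $g_f$}

Consider the filtration \eqref{filt}. Each $Y_k$ has the homotopy type of a finite complex, so we may put
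$$e_k=\sum_Y\bigl(\tau(Y)-1\bigr),$$
where $Y$ runs over the components of $Y_k$. We compare $e_k$ with $e_{k-1}$ according to the index of $p_k$.

\emph{Index 0.} A new component homeomorphic to $\R^3$ appears, so $e_k=e_{k-1}-1$.

\emph{Index 1.} The set $Y_{k-1}$ is the complement of a properly embedded plane in $Y_k$. By Theorem~\ref{genus}(1),(2), $e_k=e_{k-1}+1$.

\emph{Index 2.} The set $\ell=W^s_{p_k}$ is a properly embedded line in a component $Y$ of $Y_k$. Let $\D^2\times\R$ be a closed tubular neighborhood of $\ell$, and put $Y^\circ=Y\setminus(\Int\D^2\times\R)$. The inclusion $Y^\circ\subset Y\setminus\ell$ is a homotopy equivalence. By Proposition~\ref{core}, $Y^\circ$ has a core $C$ with
$$C\cap\partial Y^\circ=\partial\D^2\times[-1,1].$$
By van Kampen's theorem $C'=C\cup(\D^2\times[-1,1])$ is a core of $Y$. It is obtained from $C$ by attaching a 2-handle. So Theorem~\ref{genus} and property (a) give
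$$\tau(Y)=t(C')\leqslant t(C)=\tau(Y\setminus\ell).$$
Hence $e_k\leqslant e_{k-1}$.

\emph{Index 3.} Adding a point does not change the fundamental group, so $e_k=e_{k-1}$.

Summing up, we get $t(M^3)-1=e_m\leqslant c_1-c_0$. By \eqref{euler}, the Heegaard genus of $M^3$ is at most $g_f$, and stabilization gives a splitting of genus exactly $g_f$. This proves the first assertion of Theorem~\ref{main}, and the second one in the case $n_f=\infty$.

\subsection{A Heegaard diagram with at most $n_f$ crossings}\label{diagram}

We start with a lemma that goes back to H.~Zieschang's work on curves on handlebodies \cite{Zi}.

\begin{lemma}\label{meridian}
Let $H$ be a handlebody and let $\beta\subset\partial H$ be a finite union of disjoint simple closed curves. Let $\rho:H\to\Gamma$ be a $\pi_1$-injective map to a finite graph. Suppose that the images of the curves of $\beta$ are freely homotopic to edge loops of total length $n$. Then there are disjoint discs that cut $H$ into balls and whose boundaries meet $\beta$ transversally in $n$ points.
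\end{lemma}

\begin{proof}
Homotope $\rho$ so that it traces the given edge loops on $\beta$ and so that $\rho|_{\partial H}$ is transversal to the midpoints of the edges. The preimage of the midpoints in $\partial H$ is a union $\lambda$ of disjoint simple closed curves, meeting $\beta$ in $n$ points. Each curve of $\lambda$ and each component of $\partial H\setminus\lambda$ is mapped into a contractible subset of $\Gamma$. Since $\rho$ is $\pi_1$-injective, their fundamental groups have trivial image in $\pi_1(H)$.

By Dehn's lemma the curves of $\lambda$ bound disjoint discs, which cut $H$ into handlebodies. The fundamental group of each piece injects into $\pi_1(H)$ and is generated by loops in a component of $\partial H\setminus\lambda$. So it is trivial, and the piece is a ball.
\end{proof}

Let $n_f<\infty$, and keep the notation of Section~\ref{dyn}. For a saddle $q$ of index 2, let $n_q$ be the number of non-compact heteroclinic curves in $W^u_q$, so that $\sum_q n_q=n_f$. By Lemma~\ref{active}, in \eqref{filt} we may list the fixed points in the following order:
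\begin{quote}
sinks; active saddles of index 1; other saddles of index 1; non-active saddles of index 2; active saddles of index 2; sources.
\end{quote}
Denote by $U'\subset U\subset Y\subset M_0$ the terms of the filtration reached after the second, third, fourth and fifth of these groups.

\medskip\emph{Step 1: a graph.}
The stable planes of the active saddles of index 1 are disjoint and closed in $U'$, and their complement in $U'$ is the union of the basins of the sinks. So $U'$ is homotopy equivalent to the dual graph, which has a vertex for each basin and an edge for each plane. Each remaining saddle of index 1 adds an edge. Thus $U$ is homotopy equivalent to a graph $\Gamma$ with $c_0$ vertices and $c_1$ edges. Only cells of dimension at least 2 are attached later, so $\Gamma$ is connected. Hence $\pi_1(U)$ is free of rank $g_f$, and $H_2(U)=0$.

The curve $\gamma_q$ of Lemma~\ref{loop} lies in $U'$ and crosses the planes $n_q$ times. It therefore corresponds to an edge loop of length $n_q$ in $\Gamma$.

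\medskip\emph{Step 2: the non-active saddles of index 2.}
Let $q=p_k$ be a saddle of index 2. The annulus $W^u_q\setminus\{q\}$ lies in $Y_{k-1}$, so $\gamma_q$ is freely homotopic in $Y_{k-1}$ to a meridian of the line $W^s_q$. If $q$ is not active, then $\gamma_q$ lies in one basin and this meridian is null-homotopic. It follows that $\pi_1(U)\to\pi_1(Y)$ is an isomorphism.

We claim that $H_2(Y)$ is generated by disjoint embedded spheres. Suppose that such spheres have been found for $Y_{k-1}$, and that $q=p_k$ is a non-active saddle of index 2. Take a tubular neighborhood of $W^s_q$ in $Y_k$ that misses them. By Dehn's lemma a meridian of this tube bounds a disc in its exterior. The usual exchange of innermost discs makes this disc disjoint from the earlier spheres. Together with a fiber of the tube it forms a sphere that meets $W^s_q$ once. This sphere generates $H_2(Y_k,Y_{k-1})\cong\Z_2$, and the claim follows by induction from the exact sequence of the pair. Let $\Sigma\subset Y$ be the union of the spheres obtained.

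\medskip\emph{Step 3: a handle decomposition of $M^3$.}
By Lemma~\ref{active}, the stable lines of the active saddles of index 2 are closed in $M_0$. Choose disjoint closed tubular neighborhoods $\D^2_q\times\R$ of them that miss $\Sigma$. Let $Y^\circ$ be the complement in $M_0$ of the interiors of these tubes. The inclusion $Y^\circ\subset Y$ is a homotopy equivalence.

Cut $Y^\circ$ along $\Sigma$. Apply Proposition~\ref{core} to each piece, taking for $F$ the copies of the spheres and the annuli $\partial\D^2_q\times[-1,1]$ on its boundary. Gluing back, we get a core $C$ of $Y^\circ$ that contains $\Sigma$ and meets $\partial Y^\circ$ exactly in these annuli. Then $H_2(C)\to H_2(Y^\circ)$ is onto and $H_1(C)\to H_1(Y^\circ)$ is an isomorphism. Hence $H_2(Y^\circ,C)=0$.

Let $C'$ be the union of $C$ and the 2-handles $\D^2_q\times[-1,1]$. It is a core of $M_0$, and hence of $M^3$. By excision $H_2(M_0,C')\cong H_2(Y^\circ,C)=0$. Also $H_2(M^3,M_0)=0$, since $M^3\setminus M_0$ is finite. So for $Q=\cl(M^3\setminus C')$ we have
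$$H_2(Q,\partial Q)\cong H_2(M^3,C')=0.$$
By duality $H_1(Q)=0$, and the exact sequence of the pair gives $H_1(\partial Q)=0$. Thus $\partial Q$ consists of spheres. Since $C'$ is a core, van Kampen's theorem shows that each component of $Q$ is simply connected and has connected boundary. By Proposition~\ref{classic}(1) it is a ball.

So $M^3$ is obtained from $C$ by attaching 2-handles along the curves $\beta_q=\partial\D^2_q\times\{0\}$, and then 3-handles. Under the isomorphism $\pi_1(C)\cong\pi_1(\Gamma)$, the curve $\beta_q$ corresponds to an edge loop of length $n_q$.

\medskip\emph{Step 4: the diagram.}
By Proposition~\ref{classic}(3),
$$C=H_1\,\#\dots\#\,H_s\,\#\,B_1\,\#\dots\#\,B_r,$$
where $H_i$ is a handlebody of genus $g_i$, each $B_j$ is an $\Sph^2$-bundle over $\Sph^1$, and $g_1+\dots+g_s+r=g_f$. Let $M_i$ be the closed manifold obtained from $H_i$ by attaching those 2-handles and 3-handles that lie on the side of $\partial H_i$. Then $M^3$ is a connected sum of the manifolds $M_i$ and $B_j$.

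The monomorphism $\pi_1(H_i)\to\pi_1(C)\cong\pi_1(\Gamma)$ is induced by a map $H_i\to\Gamma$. By Lemma~\ref{meridian}, $H_i$ is cut into balls by discs that meet the attaching curves in $\sum n_q$ points, the sum being taken over all $\beta_q\subset\partial H_i$. The complementary handlebody $\cl(M_i\setminus H_i)$ is cut into balls by the core discs of the 2-handles. In each of these two families, discard the discs corresponding to a maximal tree of the dual graph. What remains is a Heegaard diagram of $M_i$ of genus $g_i$ with at most $\sum n_q$ crossings.

Each $B_j$ is the double of a handlebody of genus one, and so has a diagram of genus one without crossings. Finally, form the connected sum along small balls centered on the Heegaard surfaces away from the curves. Under this operation the genera add, and so do the numbers of crossings. We obtain a diagram of $M^3$ of genus $g_f$ with at most $n_f$ crossings. Theorem~\ref{main} is proved. \qed

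\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{equiv}]
Condition 1 implies condition 3 by Theorem~\ref{main} and \eqref{euler}. Condition 3 implies condition 2 by Proposition~\ref{flow}. The time-one map of a Morse--Smale gradient flow is a Morse--Smale diffeomorphism whose heteroclinic curves are the trajectories joining saddles, so condition 2 implies condition 1. The total number of periodic points is $2g_f+2(c_0+c_3-1)$, which gives the formula for its least value.
\end{proof}

\begin{proof}[Proof of Corollary \ref{special}]
If $c_1=0$ or $c_2=0$, then $g_f\leqslant0$ by \eqref{euler}, so item 1 follows from Theorem~\ref{main}. A diagram of genus $g_f$ without crossings presents a free group of rank $g_f$, so item 2 follows from Proposition~\ref{classic}(3). An orientable diagram of genus one describes a lens space, with $\Sph^3$ and $\Sph^2\times\Sph^1$ included. Its first parameter is the absolute value of the intersection number of the two curves, and so does not exceed the number of crossings.

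Finally, let all $c_i=1$, and let $\sigma^1,\sigma^2$ be the saddles of indices 1 and 2. The plane $W^s_{\sigma^1}$ is closed in the open set $U$ formed by it and the basin of the sink, and $W^u_{\sigma^2}\setminus\{\sigma^2\}\subset U$. So the heteroclinic curves project to a compact 1-submanifold of the torus $T_{\sigma^2}$. Each of its circles lifts either to compact curves or to finitely many non-compact ones, whence $n_f<\infty$. The intersection number with $W^s_{\sigma^1}$ identifies $\pi_1(U)$ with $\Z$. The curve $\gamma_{\sigma^2}$ of Lemma~\ref{loop} crosses each non-compact heteroclinic curve once, so its intersection number with this plane is $\pm I_f$. Hence $\pi_1(M^3)\cong\Z/I_f\Z$, that is, $p=I_f$.
\end{proof}

\subsection{Construction of diffeomorphisms with wild separatrices on each 3-manifold}

We prove Theorem~\ref{wild}. The idea of replacing a solid torus in the orbit space by the exterior of the knot $L$ is taken from the construction on lens spaces in \cite{PT}. We carry it out directly in $M^3$, which allows us to identify the resulting manifold.

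Take the flow of Proposition~\ref{flow} with one sink $\omega$ and one source $\alpha$, and let $f_0$ be its time-one map. On a small round sphere $S_\omega$ about $\omega$ choose a closed disc $D\subset W^u_\alpha$. The trajectories through $D$ fill a tube $T\cong\D^2\times\R$, which is disjoint from the invariant manifolds of the saddles. Its closure $\bar T=T\cup\{\alpha,\omega\}$ is a 3-ball. Near $\alpha$ and $\omega$ it is a cone over a smooth disc, so $\partial\bar T$ has a collar in $M^3\setminus\Int T$.

Let $T'\subset\R^3\setminus\{0\}$ be the preimage of a closed tubular neighborhood of the knot $L$ of Proposition~\ref{knot}. There is a diffeomorphism $T\to T'$ conjugating $f_0$ with $h$. It extends to a homeomorphism of $\bar T$ onto $\bar T'=T'\cup\{\infty,0\}$, with $\alpha\mapsto\infty$ and $\omega\mapsto0$. Use its restriction to the boundary sphere to form
$$M'=(M^3\setminus\Int T)\cup(\Sph^3\setminus\Int T').$$
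The maps $f_0$ and $h$ combine into a homeomorphism $f:M'\to M'$.

\emph{The space $M'$ is homeomorphic to $M^3$.} Let $B\subset M^3$ be the ball formed by $\bar T$ and the outer collar of its boundary. Let $B'\subset\Int T'$ be a smaller ball concentric with $\bar T'$. Both $B\setminus\Int T$ and $\bar T'\setminus\Int B'$ are homeomorphic to $\Sph^2\times[0,1]$. Hence
$$(B\setminus\Int T)\cup(\Sph^3\setminus\Int T')\cong\Sph^3\setminus\Int B'.$$
The right-hand side is a ball by the generalized Schoenflies theorem \cite{Br}. So $M'$ is obtained from $M^3$ by replacing a ball with a ball.

\emph{The map $f$ is a diffeomorphism.} Invariant collars of $\partial T$ and $\partial T'$ define a smooth structure on $M'\setminus\{\alpha,\omega\}$ in which $f$ is a diffeomorphism. Let $W$ be the basin of $\omega$ for $f$. The orbit space of $W\setminus\{\omega\}$ is obtained from the exterior of $L$ by gluing in the solid torus $(S_\omega\setminus\Int D)\times\Sph^1$, meridian to meridian. So for every $z\in S_\omega\setminus D$ there is a diffeomorphism of this orbit space onto $\Sph^2\times\Sph^1$ that takes $\{z\}\times\Sph^1$ to $L$ and respects the generators of the fundamental groups. A lift of it extends to a homeomorphism
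$$\psi_z:W\to\R^3$$
that conjugates $f$ with $h$ and is a diffeomorphism away from $\omega$. We use one of the maps $\psi_z$ as a chart at $\omega$, and define a chart at $\alpha$ in the same way. Then $f$ is a diffeomorphism with a hyperbolic sink $\omega$ and a hyperbolic source $\alpha$. Since homeomorphic 3-manifolds are diffeomorphic, we may regard $f$ as a diffeomorphism of $M^3$.

The invariant manifolds of the saddles lie in $M^3\setminus T$, where $f=f_0$, and all new orbits run from $\alpha$ to $\omega$. Hence $f$ is gradient-like, has $2g+2$ non-wandering points, and has $n_f=n$. Every one-dimensional unstable separatrix is the trajectory through some point $z\in S_\omega\setminus D$. The homeomorphism $\psi_z$ takes it to the preimage of $L$. By Proposition~\ref{knot}, its closure is wild at $\omega$. \qed

\begin{thebibliography}{99}
\small

\bibitem{BG} C.~Bonatti, V.~Grines, Knots as topological invariants for gradient-like diffeomorphisms of the sphere $S^3$, \emph{J. Dynam. Control Systems} 6 (2000), 579--602.

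\bibitem{BGMP} C.~Bonatti, V.~Grines, V.~Medvedev, E.~P\'ecou, Three-manifolds admitting Morse--Smale diffeomorphisms without heteroclinic curves, \emph{Topology Appl.} 117 (2002), 335--344.

\bibitem{Br} M.~Brown, A proof of the generalized Schoenflies theorem, \emph{Bull. Amer. Math. Soc.} 66 (1960), 74--76.

\bibitem{CG} A.~Casson, C.~Gordon, Reducing Heegaard splittings, \emph{Topology Appl.} 27 (1987), 275--283.

\bibitem{FA} R.~Fox, E.~Artin, Some wild cells and spheres in three-dimensional space, \emph{Ann. of Math.} 49 (1948), 979--990.

\bibitem{GMP} V.~Grines, T.~Medvedev, O.~Pochinka, \emph{Dynamical Systems on 2- and 3-Manifolds}, Springer, 2016.

\bibitem{GMPZ} V.~Grines, T.~Medvedev, O.~Pochinka, E.~Zhuzhoma, On heteroclinic separators of magnetic fields in electrically conducting fluids, arXiv:1409.8189.

\bibitem{GZM} V.~Grines, E.~Zhuzhoma, V.~Medvedev, New relations for Morse--Smale systems with trivially embedded one-dimensional separatrices, \emph{Sb. Math.} 194 (2003), 979--1007.

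\bibitem{Ha} W.~Haken, Some results on surfaces in 3-manifolds, in \emph{Studies in Modern Topology}, Math. Assoc. Amer., 1968, 39--98.

\bibitem{HS} L.~Harris, P.~Scott, The uniqueness of compact cores for 3-manifolds, \emph{Pacific J. Math.} 172 (1996), 139--150.

\bibitem{He} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton Univ. Press, 1976.

\bibitem{Li} G.~R.~Livesay, Involutions with two fixed points on the three-sphere, \emph{Ann. of Math.} 78 (1963), 582--593.

\bibitem{Mc} D.~McCullough, Compact submanifolds of 3-manifolds with boundary, \emph{Quart. J. Math. Oxford} 37 (1986), 299--307.

\bibitem{MMS} D.~McCullough, A.~Miller, G.~A.~Swarup, Uniqueness of cores of non-compact 3-manifolds, \emph{J. London Math. Soc.} 32 (1985), 548--556.

\bibitem{Mi} J.~Milnor, \emph{Lectures on the h-Cobordism Theorem}, Princeton Univ. Press, 1965.

\bibitem{MT} J.~Morgan, G.~Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Amer. Math. Soc., 2007.

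\bibitem{OP} E.~Osenkov, O.~Pochinka, Morse--Smale 3-diffeomorphisms with saddles of the same unstable manifold dimension, arXiv:2310.08476.

\bibitem{Pa} J.~Palis, On Morse--Smale dynamical systems, \emph{Topology} 8 (1969), 385--404.

\bibitem{Pi} D.~Pixton, Wild unstable manifolds, \emph{Topology} 16 (1977), 167--172.

\bibitem{PT} O.~Pochinka, E.~Talanova, On the topology of 3-manifolds admitting Morse--Smale diffeomorphisms with four fixed points of pairwise different Morse indices, arXiv:2306.02814.

\bibitem{PT24} O.~Pochinka, E.~Talanova, Morse--Smale diffeomorphisms with non-wandering points of pairwise different Morse indices on 3-manifolds, \emph{Russian Math. Surveys} 79 (2024), 127--171.

\bibitem{ST} M.~Scharlemann, A.~Thompson, Thin position and Heegaard splittings of the 3-sphere, \emph{J. Differential Geom.} 39 (1994), 343--357.

\bibitem{Sc} G.~P.~Scott, Compact submanifolds of 3-manifolds, \emph{J. London Math. Soc.} 7 (1973), 246--250.

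\bibitem{SW} P.~Scott, C.~T.~C.~Wall, Topological methods in group theory, in \emph{Homological Group Theory}, Cambridge Univ. Press, 1979, 137--203.

\bibitem{Sm60} S.~Smale, Morse inequalities for a dynamical system, \emph{Bull. Amer. Math. Soc.} 66 (1960), 43--49.

\bibitem{Sm61} S.~Smale, On gradient dynamical systems, \emph{Ann. of Math.} 74 (1961), 199--206.

\bibitem{Zi} H.~Zieschang, Simple path systems on full pretzels, \emph{Mat. Sb.} 66 (1965), 230--239.

\end{thebibliography}
\end{document}
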